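\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\gi}{g_{\mathrm{in}}}
\newcommand{\go}{g_{\mathrm{out}}}
\newcommand{\hf}{\tfrac12}

\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{Gaps between the roots of the $q$-flux polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_A(p,q)$ count the domino tilings of a wall-free quadriculated
annulus $A$ by flux and volume. Saldanha and Tomei proved that for $q>0$ its
non-zero roots in $p$ are negative and distinct. We show that, if $q \ne 1$,
the ratio of consecutive roots is exponentially large in the girth of $A$,
at a rate depending only on $q$. We find the optimal rate for annuli
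containing a closed staircase. For general annuli this rate holds on average,
but may fail for a single gap. The roots are also real and distinct for
$q \le -40$ and for $-1/40 \le q < 0$.
\end{abstract}

As long as $q$ is positive, the roots of the $q$-flux polynomial do not
collide. This is item (b) of the main theorem of \cite{ST1}; see also
\cite{ST2}.

\begin{theo}[Saldanha--Tomei]
\label{theo:ST}
If $A$ is a tileable wall-free quadriculated annulus and $q>0$,
the non-zero roots of $\Phi_A(\cdot,q)$ are negative and simple.
\end{theo}

The proof uses the Perron--Frobenius theorem and does not say how close two
roots can be. More recently, Pylyavskyy (\cite{P}) proved coefficientwise
total positivity for weighted dimers on a cylinder, which again gives real
roots but no separation. In Theorem \ref{theo:main} we separate the roots by
factors which do not depend on the shape or the width of $A$, and we allow
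some negative and complex values of $q$. Theorem \ref{theo:sharp} shows to
what extent these factors are optimal.

The optimal factor is suggested by cylinders of infinite height, where the
flux is governed by a theta function (see \cite{B} for lozenges). Uniform
spectral gaps for other volume-weighted models appear in \cite{CMT} and
\cite{GW}. Our main tool is the four functions theorem, applied to shifted
height functions. For $P$-partitions, related arguments are due to Lam and
Pylyavskyy (\cite{LP}) and to Chan and Pak (\cite{CP}).

\section{Height functions}

As in \cite{ST2}, a {\it quadriculated annulus} $A$ is made of squares glued
along sides, with four squares around each interior vertex and any finite
number around a boundary vertex. We assume that $A$ is bicolored and admits a
domino tiling. Let $A^n$ be its $n$-fold cover, $\tilde A$ its universal cover
and $\tau$ a generator of the deck group.

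Direct the edges counterclockwise around white squares and clockwise around
black ones. The {\it height function} of a tiling (\cite{T}) is defined on the
vertices of $\tilde A$. Along a directed edge $v \to w$ it changes by $-3$ if
a domino crosses the edge, and by $1$ otherwise. Fix one such function
$\theta_0$. Call $\theta$ {\it admissible} if $\theta - \theta_0$ is
$\tau$-invariant with values in $4\ZZ$ and $\theta(w) \le \theta(v)+1$ for all
$v \to w$. The increments of $\theta$ around a square are then $1,1,1,-3$ in
some order.

For integers $\alpha, \beta$, let $T(\alpha,\beta)$ be the set of admissible
functions for which $\theta-\theta_0$ equals $4\alpha$ on the inner boundary
and $4\beta$ on the outer one. Its elements correspond to the tilings of
{\it flux} $\alpha-\beta$. The {\it volume} $\nu(\theta)$ is the sum of
$(\theta-\theta_0)/4$ over the $V$ interior vertices of $A$. A {\it flip}
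changes $\theta$ by $\pm 4$ at one of these vertices. Set
\[ W(\alpha,\beta) = \sum_{\theta \in T(\alpha,\beta)} q^{\nu(\theta)},
\qquad a_f = W(f,0), \qquad \Phi_A(p,q) = \sum_f a_f\, p^f, \]
so that $W(\alpha,\beta) = q^{\beta V} a_{\alpha-\beta}$.

One may instead put weights on dominoes so that, in each $2 \times 2$ square,
the flip which raises the volume multiplies the weight by $q$. This gives the
same polynomial, up to rescaling $\Phi_A$ and $p$. Our definition thus agrees
with that of \cite{ST1} up to such rescalings and to inversions of the
variables, none of which affects the statements below.

A {\it wall} is a simple closed zig-zag of edges which encloses equally many
black and white squares. We need three known facts. First, tilings of a
wall-free annulus with the same flux are connected by flips (\cite{STCR}).
Second, if $A$ is wall-free then so is $A^n$ (\cite{ST2}). Third,
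\begin{equation}
\label{eq:cover}
\Phi_{A^n}((-1)^{n+1}p^n,q) = \pm \prod_{\zeta^n=1} \Phi_A(\zeta p,q),
\end{equation}
as one sees by splitting the Kasteleyn matrix of $A^n$ under the action of
$\ZZ/(n)$ (\cite{ST1}, \cite{ST2}). We write $a_{f,n}$ for the coefficients of
$\Phi_{A^n}$.

\section{The gaps}

The {\it girth} $\ell$ of $A$ is the least number of edges in a
non-contractible closed path. Laying out the squares one after the other gives
a {\it developing map} $\dev$ from $\tilde A$ to the bicolored quadriculated
plane, under which $\tau$ becomes a rigid motion. If this motion is the
translation by $(a,b)$, the {\it period} of $A$ is $\sigma = |a|+|b|$;
otherwise $\sigma = 0$. Clearly $\sigma \le \ell$. Equality holds if $A$
contains a {\it closed staircase}, a closed path which develops to an infinite
path monotone in both coordinates. The boundary of such an annulus may be as
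irregular as one likes.

For $0<x<1$ and $Q>1$, set
\[ \Pi(x) = \prod_{k \ge 1} \frac{(1+x^{2k-1})^{2k-1}}{(1-x^{2k})^{2k}}
= 1+x+2x^2+5x^3+\cdots, \qquad
\Gamma(Q) = \frac{\Pi(1/Q)}{\Pi(1/Q)-1}. \]
Then $\Gamma(Q)>1$, and $\Gamma(Q) = Q-1+O(1/Q)$ for large $Q$.

Given $q \ne 0$, we always write $Q = \max(|q|,1/|q|)$. We list the non-zero
roots of $\Phi_A(\cdot,q)$, with multiplicity, so that
$|\lambda_1| \ge \cdots \ge |\lambda_m|$.

\begin{theo}
\label{theo:main}
Let $A$ be a tileable wall-free quadriculated annulus of girth $\ell$ and
period $\sigma$. The following hold for all indices in range.
\begin{enumerate}[(a)]
\item If $q>0$ and $q \ne 1$, then
$\lambda_k/\lambda_{k+1} \ge \Gamma(Q)^\ell$.
\item If $q>0$, then $\lambda_k/\lambda_{k+1} \ge Q^\sigma$. In particular,
$\lambda_k/\lambda_{k+1} \ge Q^\ell$ if $A$ contains a closed staircase.
\item If $q>0$ and $\epsilon>0$, then
$\lambda_k/\lambda_{k+r} \ge Q^{(1-\epsilon)r\ell}$ for all $r \ge r_0$,
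where $r_0$ depends only on $q$ and $\epsilon$.
\item If $q$ is complex and $Q \ge 40$, then
$|\lambda_k/\lambda_{k+1}| \ge (Q e^{-40/Q})^\ell > 1$. In particular, the
non-zero roots are real and simple if $q \le -40$ or $-1/40 \le q<0$.
\end{enumerate}
\end{theo}

For the cylinder with two rows of two squares,
$\Phi_A = 1+(1+q+q^2)p+q^2p^2$ up to normalization. Hence
$\sqrt{\lambda_1/\lambda_2}+\sqrt{\lambda_2/\lambda_1} = q+1+1/q$ for $q>0$,
and the ratio of the roots exceeds $Q^2$. The roots are not real if
$q^2+3q+1<0$, so some restriction is needed in item (d).

\begin{theo}
\label{theo:sharp}
\begin{enumerate}[(a)]
\item Let $\ell$ be even and $q>0$. For the cylinder with $2j$ rows of $\ell$
squares,
\[ \min_k \lambda_k/\lambda_{k+1} \le (16^{1/j}Q)^\ell, \qquad
\min_k \lambda_k/\lambda_{k+j} \le (16\,Q^j)^\ell. \]
\item For each $c>1/2$ there are a wall-free annulus and a number $q>0$ such
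that $m=2$ and $\lambda_1/\lambda_2 < Q^{c\ell}$.
\end{enumerate}
\end{theo}

Thus the rate $Q^\ell$ in items (b) and (c) of Theorem \ref{theo:main} is
optimal for every $q>0$, item (a) is asymptotically optimal for large $Q$, and
there is no uniform gap at $q=1$. Also, the natural guess that
$\lambda_k/\lambda_{k+1} \ge Q^\ell$ for all annuli is false. We do not
determine the best rate in item (a) for $q$ near $1$, where $\Gamma(Q)-1$ is
extremely small. In particular, we do not know whether a bound $Q^{c\ell}$
holds for all annuli with an absolute constant $c \in (0,1/2]$.

Estimates on coefficients become estimates on roots by passing to covers. Let
$q>0$, let $f_{\min}$ and $f_{\max}$ be the extreme values of the flux, and put
$\gamma_k = \log(\lambda_k/\lambda_{k+1}) > 0$. By Theorem \ref{theo:ST} and
(\ref{eq:cover}), $a_{f_{\max}-k,n}/a_{f_{\max},n}$ is the $k$-th elementary
symmetric function of $|\lambda_1|^n, \ldots, |\lambda_m|^n$. Its $n$-th root
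tends to $|\lambda_1 \cdots \lambda_k|$. Therefore, for $f = f_{\max}-k$ and
$1 \le j \le \min(k,m-k)$,
\begin{equation}
\label{eq:limit}
\lim_{n \to \infty} \frac1n \log \frac{a_{f,n}^2}{a_{f-j,n}\,a_{f+j,n}}
= \sum_{|i|<j} (j-|i|)\,\gamma_{k+i}.
\end{equation}

\section{Ridges and pyramids}

Let $d(v,w)$ be the length of a shortest directed path from $v$ to $w$ in
$\tilde A$. Admissible functions satisfy $\theta(w) \le \theta(v)+d(v,w)$. Set
\[ \gi(v) = \max_b\, (\theta_0(b)-d(v,b)), \]
where $b$ runs over the inner boundary of $\tilde A$. The function $\gi$ is
admissible, is at most $\theta_0$, and equals $\theta_0$ on the inner boundary.
Define $\go$ in the same way from the outer boundary, and let
\[ \mu_{\alpha\beta} = \max(\gi+4\alpha,\ \go+4\beta), \qquad
\kappa = (\go-\gi)/4. \]
Every $\theta \in T(\alpha,\beta)$ satisfies $\theta \ge \mu_{\alpha\beta}$. So
$T(\alpha,\beta)$ is non-empty exactly when $\mu_{\alpha\beta}$ has the right
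boundary values, and $\mu_{\alpha\beta}$ is then its least element. Now
$\kappa$ is an integer function on the vertices of $A$, and this condition says
that $\kappa \le \alpha-\beta$ on the inner boundary and
$\kappa \ge \alpha-\beta$ on the outer one. The flux therefore takes all the
values from $f_{\min}$, the maximum of $\kappa$ on the inner boundary, to
$f_{\max}$, its minimum on the outer one. The same holds in every $A^n$.

For $f_{\min}<f<f_{\max}$, the {\it ridge} $R_f$ is the set of vertices of $A$
at which $\kappa = f$. All of them are interior. Checking the three cases
$\kappa>f$, $\kappa=f$ and $\kappa<f$, we find
\begin{equation}
\label{eq:ridge}
\mu_{f+1,0}+\mu_{f,1}-\mu_{f,0}-\mu_{f+1,1} = 4 \cdot 1_{R_f}.
\end{equation}

\begin{lemma}
\label{lemma:ridge}
Every ridge has at least $\ell$ vertices.
\end{lemma}

Indeed, admissible functions change by $1$ or $-3$ along a directed edge and by
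$\pm2$ along a diagonal. The values of $\kappa$ at the corners of a square thus
differ by at most $1$. Extend $\kappa$ bilinearly to each square. The level set
$\kappa=f$ is then a union of vertices, edges and squares, all of whose
vertices are in $R_f$. It separates the two boundary components, so it contains
a non-contractible simple closed path of edges. This proves the lemma.

\medskip

A {\it cube} over the vertex $v$ is a pair $(v,h)$ with
$h \equiv \theta_0(v) \pmod 4$. Order the cubes by declaring $(v,h)<(w,h+1)$
for each edge $v \to w$, and call these two cubes {\it adjacent}. The cubes over
a given vertex form a chain. The map $\tau$ acts on cubes, preserving
$h-\theta_0(v)$. For admissible $\theta$, the set
$I(\theta) = \{(v,h) : h \le \theta(v)\}$ is an invariant {\it ideal}, meaning
that it is closed downwards.

Suppose $T(\alpha,\beta) \ne \emptyset$. A cube is {\it free} if it lies outside
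$I(\mu_{\alpha\beta})$ and is not above or equal to any cube which lies outside
$I(\mu_{\alpha\beta})$ and over a boundary vertex. Let $P_{\alpha\beta}$ be the
poset of free cubes. They lie over interior vertices, finitely many over each,
and a cube between two free cubes is free. The map
$\theta \mapsto I(\theta) \setminus I(\mu_{\alpha\beta})$ identifies the tilings
of $A^n$ of flux $\alpha-\beta$ with the $\tau^n$-invariant ideals of
$P_{\alpha\beta}$. For a free cube $c$, let $U_c$ be the set of free cubes
$y \ge c$.

Cubes make sense over the whole plane as well. There, the cubes above or equal
to a given one form the {\it pyramid}, with layers of $1,2,4,6,9,\ldots$ cubes.
Its finite ideals are the pyramid partitions. Young (\cite{Y}) proved the
conjecture of Kenyon and Szendr\H{o}i that their generating function by size is
$\Pi(x)$. We use the description of the pyramid by paths found in \cite{Sz}.

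\begin{lemma}
\label{lemma:cone}
For every free cube $c$, the poset $U_c$ is isomorphic to an ideal of the
pyramid.
\end{lemma}

In the plane, a directed path alternates between horizontal and vertical steps,
with two choices for each step. Two directed paths with the same ends and the
same length are therefore related by a sequence of exchanges of an $i$-th and
an $(i+2)$-th step. A non-trivial exchange replaces three sides of a square by
three sides of its neighbor across the fourth side.

Take $y \in U_c$ and an increasing path of adjacent cubes from $c$ to $y$. Its
cubes are free, so it lies over interior vertices, where $\dev$ is a local
isomorphism. Any exchange on the developed path can thus be carried out in
$\tilde A$, and gives another path from $c$ to $y$. Hence every increasing path
from $\dev c$ to $\dev y$ lifts to a path from $c$ to $y$. Since lifts through
interior vertices are unique, $\dev$ is injective on $U_c$. Moreover, every
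cube between $\dev c$ and $\dev y$ is the image of a cube between $c$ and $y$.
The image of $U_c$ is therefore an ideal of the pyramid, and $\dev$ is an order
isomorphism onto it. The lemma is proved.

\medskip

Suppose from now on that $A$ is wall-free. Then chains of free cubes have
bounded length. Otherwise, since there are finitely many orbits, $c<\tau^j c$
for some free cube $c$ and some $j \ne 0$. Let $c'$ be adjacent to $c$, with
$c<c' \le \tau^j c$. Take a multiple $n$ of $|j|$ so large that $c$ and $c'$ are
in different orbits of $\tau^n$. A $\tau^n$-invariant ideal contains both cubes
or neither, whereas a flip adds or removes a single orbit. The empty and the
full ideals would then not be connected by flips in $A^n$, a contradiction.

The sets $U_c$ are thus finite. For large $n$, each of them is disjoint from its
translates by the non-trivial powers of $\tau^n$. The quotient
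$P^n_{\alpha\beta} = P_{\alpha\beta}/\tau^n$ is then a finite poset for which
Lemma \ref{lemma:cone} still holds. Each of its ideals $I$ is a tiling of
$A^n$, of volume $n\nu(\mu_{\alpha\beta})+|I|$.

\begin{lemma}
\label{lemma:prob}
Let $0<q<x<1$ and let $n$ be large. Choose an ideal $I$ of $P^n_{\alpha\beta}$
with probability proportional to $q^{|I|}$. For $S \subseteq P^n_{\alpha\beta}$
and $U = \bigcup_{c \in S} U_c$,
\[ \Pr(S \subseteq I) \le \left(1-\frac{1}{\Pi(q)}\right)^{|S|}, \qquad
\Pr(|I \cap U| \ge t) \le (q/x)^t\, \Pi(x)^{|S|}. \]
\end{lemma}

For the first bound, let $c$ be maximal in $S$ and let $S' = S \setminus \{c\}$.
An ideal $I \supseteq S'$ is determined by $I \cap U_c$ and $I \setminus U_c$.
The former is an ideal of $U_c$. The latter is an ideal which contains $S'$ but
not $c$. By Lemma \ref{lemma:cone},
\[ \Pr(S' \subseteq I) \le \Pi(q) \Pr(S' \subseteq I,\ c \notin I). \]
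Hence $\Pr(S \subseteq I) \le (1-1/\Pi(q)) \Pr(S' \subseteq I)$, and we conclude
by induction.

For the second, write $S = \{c_1, c_2, \ldots\}$. Split $I$ into the ideal
$I \setminus U$ and the sets
$(I \cap U_{c_i}) \setminus \bigcup_{j<i} U_{c_j}$, each of which is an ideal of
the corresponding $U_{c_i}$. Summing $q^{|I \setminus U|}x^{|I \cap U|}$ over
$I$, we see that the expected value of $(x/q)^{|I \cap U|}$ is at most
$\Pi(x)^{|S|}$. Markov's inequality completes the proof.

\section{Half shifts}

We use the four functions theorem of Ahlswede and Daykin (\cite{AD}) in the
following form. Let $q>0$, give a vector $u \in \ZZ^N$ the weight
$q^{u_1+\cdots+u_N}$, and let $\omega(X)$ be the total weight of a finite set
$X$. Then
\begin{equation}
\label{eq:AD}
\omega(X)\,\omega(X') \le \omega(X \wedge X')\,\omega(X \vee X'),
\end{equation}
where $X \wedge X'$ and $X \vee X'$ consist of the coordinatewise minima and
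maxima of an element of $X$ and an element of $X'$.

\begin{prop}
\label{prop:half}
For $q>0$ we have $a_f^2 \ge Q^\sigma a_{f-1}a_{f+1}$.
\end{prop}

The idea is to raise a boundary component by half a unit, by moving it along a
diagonal. We may assume that $\tau$ develops to a translation by $(a,b)$, that
$a_{f \pm 1}>0$ and, changing $\theta_0$, that $f=0$.

Let $s_0$ be the northeast corner of a square $s$. For $i=1,2,3$, let $s_i$ be
the corner from which $i$ steps along the directed boundary of $s$ lead to
$s_0$. Thus $s_2$ is the southwest corner. If $s$ and $s'$ share a side, then
$s_0s'_0$ and $s_2s'_2$ are edges pointing the same way. Write $s \to s'$ if
$s_0 \to s'_0$.

Consider the functions $\eta$ on the squares of $\tilde A$ such that
$\eta(s)-\theta_0(s_0)$ is $\tau$-invariant with values in $4\ZZ$, and
$\eta(s')-\eta(s) \in \{1,-3\}$ for all $s \to s'$. This family is closed under
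maxima and minima. The weight of $\eta$ is $q$ raised to the sum of
$(\eta(s)-\theta_0(s_0))/4$ over the $N$ squares of $A$.

For $\alpha, \beta \in \hf\ZZ$, let $L(\alpha,\beta)$ be the set of such
functions satisfying the following condition at each corner $s_i$ on the
boundary. Put $t=\alpha$ on the inner boundary and $t=\beta$ on the outer one.
The integer
\[ (\eta(s)-\theta_0(s_i)-i)/4 - \lfloor t \rfloor \]
must belong to the set given in the table:
\[ \begin{array}{c|cccc}
 & i=0 & i=1 & i=2 & i=3 \\ \hline
t \in \ZZ & \{0\} & \{-1,0\} & \{-1,0\} & \{-1,0\} \\
t \notin \ZZ & \{0,1\} & \{0,1\} & \{0\} & \{-1,0\}
\end{array} \]
Let $Y(\alpha,\beta)$ be the total weight of $L(\alpha,\beta)$. Clearly
$Y(\alpha+1,\beta+1) = q^N Y(\alpha,\beta)$. The upper and lower bounds which
the table imposes on $\eta(s)$ are non-decreasing in $t$. Therefore
(\ref{eq:AD}) gives
\begin{equation}
\label{eq:super}
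Y(\alpha',\beta)\,Y(\alpha,\beta') \le Y(\alpha,\beta)\,Y(\alpha',\beta')
\qquad (\alpha \le \alpha',\ \beta \le \beta').
\end{equation}

Let $\alpha, \beta$ be integers with $|\alpha-\beta| \le 1$. We claim that the
formulas $\eta(s) = \theta(s_0)$ and $\eta(s) = \theta(s_2)+2$ define bijections
from $T(\alpha,\beta)$ to $L(\alpha,\beta)$ and to $L(\alpha+\hf,\beta+\hf)$,
respectively. The two rows of the table list the values allowed by these
formulas, so both maps are well defined.

Each interior vertex is the northeast corner of exactly one square. Given
$\eta \in L(\alpha,\beta)$, there is thus exactly one $\theta$ with the right
boundary values such that $\theta(s_0) = \eta(s)$ for all $s$. We check its
increments. An edge whose western or southern end is interior is of the form
$s_0s'_0$, and its increment is that of $\eta$. If only the other end is
interior, the edge is $s_0s_1$ or $s_0s_3$, and the table applies. If both ends
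are on the boundary, the increment is correct because
$T(\alpha,\beta) \ne \emptyset$. So the first map is bijective. The same
argument with the southwest corner treats the second.

Let $n_{\rm in}$ and $n_{\rm out}$ count the squares of $A$ with $s_0$ on the
inner and on the outer boundary. Define $n'_{\rm in}$ and $n'_{\rm out}$
likewise from $s_2$. Both pairs add up to $N-V$. The two images of $\theta$ have
weights $q^{\nu(\theta)+n_{\rm in}\alpha+n_{\rm out}\beta}$ and
$q^{\nu(\theta)+n'_{\rm in}\alpha+n'_{\rm out}\beta+c}$, where $c$ depends only
on $\theta_0$. With $\delta = n'_{\rm in}-n_{\rm in}$, we obtain
\begin{equation}
\label{eq:shift}
Y(\alpha+\hf,\beta+\hf) = q^{c+\delta(\alpha-\beta)}\,Y(\alpha,\beta)
\qquad (\alpha,\beta \in \ZZ,\ |\alpha-\beta| \le 1).
\end{equation}
The diagonals $s_2s_0$ line up into oriented curves, and $\pm\delta$ is their
intersection number with a loop going once around $A$. These curves develop
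into the lines $x-y \in \ZZ$, whence $|\delta| = |a-b|$.

By the bijections, $Y(\alpha,\beta)>0$ if $\alpha-\beta \in \{-1,0,1\}$. By
(\ref{eq:super}), the same follows if $\alpha-\beta = \pm\hf$. For
$|\alpha-\beta| \le \hf$ we may then define
\[ C(\alpha,\beta) = \frac{Y(\alpha,\beta)\,Y(\alpha+\hf,\beta+\hf)}
{Y(\alpha+\hf,\beta)\,Y(\alpha,\beta+\hf)} \ge 1. \]
We have
\[ \frac{a_0^2}{a_{-1}a_1} = \frac{Y(0,0)\,Y(1,1)}{Y(1,0)\,Y(0,1)}
= C(0,0)\,C(\hf,0)\,C(0,\hf)\,C(\hf,\hf). \]
Since $Y(1,\tfrac32) = q^N Y(0,\hf)$ and $Y(1,1) = q^N Y(0,0)$, equation
(\ref{eq:shift}) yields
\[ \frac{C(0,\hf)}{C(\hf,1)}
= \frac{Y(0,0)\,Y(\hf,\tfrac32)}{Y(\hf,\hf)\,Y(0,1)} = q^{-\delta}. \]
Thus $C(0,\hf) \ge q^{-\delta}$, and symmetrically $C(\hf,0) \ge q^{\delta}$. It
follows that $a_0^2 \ge Q^{|a-b|}a_{-1}a_1$. Turning the plane by a right angle
gives the exponent $|a+b|$. The larger of the two is $\sigma$, and the
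proposition is proved.

\section{The proof}

We now prove Theorem \ref{theo:main}. Exchanging the colors replaces $(p,q)$ by
$(1/p,1/q)$, so we may assume that $|q| \le 1$.

If $\sigma>0$, the period of $A^n$ is $n\sigma$. Item (b) then follows from
Proposition \ref{prop:half} for $A^n$ and from (\ref{eq:limit}) with $j=1$.

For items (a) and (c), let $0<q<1$ and
$f_{\min} \le f-j<f+j \le f_{\max}$. Apply (\ref{eq:AD}) in $A^n$ to
$X = T(f+j,0)$ and $X' = T(f,j)$. We have $X \vee X' \subseteq T(f+j,j)$. Each
$\theta \in X \wedge X'$ belongs to $T(f,0)$ and satisfies
\[ \theta \ge \min(\gi+4f+4j,\ \go+4j) = \mu_{f,0}+4\,(j-|\kappa-f|). \]
Let $E_j$ be the event that the random ideal of $P^n_{f,0}$ has at least
$j-|\kappa(v)-f|$ cubes over each vertex $v$. We have shown that
\begin{equation}
\label{eq:event}
0 < \frac{a_{f-j,n}\,a_{f+j,n}}{a_{f,n}^2} \le \Pr(E_j).
\end{equation}
By Lemma \ref{lemma:ridge}, we may pick $n\ell$ vertices of $A^n$ over each ridge
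$R_{f+i}$, $|i|<j$. Let $S$ consist of the lowest free cubes over these
vertices, which exist because $E_j$ is not empty.

For $j=1$, the event $E_1$ implies $S \subseteq I$. By Lemma \ref{lemma:prob},
$\Pr(E_1) \le \Gamma(Q)^{-n\ell}$. Together with (\ref{eq:limit}) and
(\ref{eq:event}), this proves item (a).

For general $j$, we have $|S| \le 2jn\ell$, and $E_j$ implies
$|I \cap U| \ge j^2n\ell$. The second bound in Lemma \ref{lemma:prob} gives,
for $q<x<1$,
\[ \sum_{|i|<j} (j-|i|)\,\gamma_{k+i} \ge j^2 \ell B, \qquad
B = \log Q + \log x - \frac2j \log \Pi(x). \]
Add these inequalities for $k_0+j-1 \le k \le k_0+r-j$, where $r \ge 2j$. Only
$\gamma_{k_0}, \ldots, \gamma_{k_0+r-1}$ occur, each with total coefficient at
most $j^2$. Hence
\[ \log(\lambda_{k_0}/\lambda_{k_0+r}) \ge (r-2j+2)\,\ell B. \]
Choose $x$ close to $1$ and then $j$ large, so that
$B \ge (1-\epsilon/2)\log Q$. Item (c) follows, with $r_0$ independent of $A$.
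It is trivial for $q=1$.

\medskip

For item (d) we use the cluster expansion of Koteck\'y and Preiss (\cite{KP}),
in the following form. Consider a finite family of non-empty finite sets $J$
with complex weights $z(J)$. Let $Z$ be the sum, over all subfamilies of
pairwise disjoint sets, of the product of the weights. A {\it cluster} is a
subfamily whose intersection graph is connected. Suppose that
$\sum_{J \ni c} |z(J)|\,e^{\rho|J|} \le \rho$ for every point $c$. Then
$Z = \exp \sum_{\mathcal C} \phi({\mathcal C})$, where the sum is over clusters
and $\phi({\mathcal C})$ depends only on the members of $\mathcal C$ and their
weights. Moreover, the sum of $|\phi({\mathcal C})|$ over the clusters covering
a given point is at most $\rho$.

Let $|q| \le 1/40$, let $n$ be large, and let $Z_{\alpha\beta}$ be the sum of
$q^{|I|}$ over the ideals of $P^n_{\alpha\beta}$. An ideal is, in a unique way,
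a disjoint union of connected ideals. So we take the sets $J$ to be the
non-empty connected ideals, with $z(J) = q^{|J|}$. A free cube has four
adjacent cubes. By walking around a spanning tree, we see that it lies in at
most $16^{k-1}$ such sets of size $k$. The hypothesis holds with $\rho = 2|q|$,
because
\[ \sum_{k \ge 1} 16^{k-1} \big(|q|e^{2|q|}\big)^k
= \frac{|q|e^{2|q|}}{1-16|q|e^{2|q|}} \le 2|q|. \]
In particular $a_{f,n} \ne 0$ for $f_{\min} \le f \le f_{\max}$. By
(\ref{eq:cover}), it follows that $m = f_{\max}-f_{\min}$. By (\ref{eq:ridge}),
\[ \frac{a_{f-1,n}\,a_{f+1,n}}{a_{f,n}^2}
= q^{n|R_f|}\, \frac{Z_{f+1,0}\,Z_{f,1}}{Z_{f,0}\,Z_{f+1,1}}. \]

Most clusters cancel in the last quotient. A finite set $J$ of cubes over
interior vertices is an ideal of $P^n_{\alpha\beta}$ exactly when it is disjoint
from $I(\mu_{\alpha\beta})$ and every cube immediately below a cube of $J$ lies
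in $J \cup I(\mu_{\alpha\beta})$. This involves only the values of
$\mu_{\alpha\beta}$ at the vertices under $J$ and at their neighbors.

Let $R^+$ consist of the vertices of $A^n$ over $R_f$ and their neighbors, so
that $|R^+| \le 5n|R_f|$. Suppose that a cluster has no cube over $R^+$. The
vertices under it, together with their neighbors, form a connected set which
avoids the ridge. On this set either $\kappa>f$ throughout or $\kappa<f$
throughout. For $\alpha \in \{f,f+1\}$ and $\beta \in \{0,1\}$, we have there
$\mu_{\alpha\beta} = \go+4\beta$ in the first case and
$\mu_{\alpha\beta} = \gi+4\alpha$ in the second. In both cases the cluster
contributes equally to the numerator and to the denominator.

Any other cluster covers the lowest free cube over some vertex of $R^+$. These
clusters contribute at most $4 \cdot 5n|R_f| \cdot 2|q|$, in absolute value, to
the logarithm of the quotient. Setting $R = (Qe^{-40/Q})^\ell > 1$ and using
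Lemma \ref{lemma:ridge}, we get
\[ |a_{f,n}|^2 \ge R^n\, |a_{f-1,n}\,a_{f+1,n}|. \]

Put $t_k = |a_{f_{\max}-k,n}/a_{f_{\max}-k+1,n}|$ for $1 \le k \le m$, with
$t_0 = \infty$ and $t_{m+1} = 0$. Then $t_k \ge R^n t_{k+1}$. Take $n$ so large
that $R^n \ge 16$. On a circle $|p|=t$ with $4t_{k+1} \le t \le t_k/4$, the term
of degree $f_{\max}-k$ of $\Phi_{A^n}$ is larger in modulus than all the others
together. By Rouch\'e's theorem, exactly $k$ roots lie outside this circle.
Hence $t_k/4 \le |\lambda_k|^n \le 4t_k$, and
$|\lambda_k/\lambda_{k+1}|^n \ge R^n/16$. Letting $n$ grow gives
$|\lambda_k/\lambda_{k+1}| \ge R$. For real $q$, non-real roots would come in
pairs of equal modulus, so there are none. This finishes the proof of
Theorem \ref{theo:main}.

\medskip

The gaps also strengthen the log-concavity obtained in \cite{ST1}.

\begin{coro}
Let $A$ be wall-free, let $q>0$ with $q \ne 1$, and let
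$R = \max(\Gamma(Q)^\ell,Q^\sigma)$. Then $a_f^2 \ge R\,a_{f-1}a_{f+1}$ for all
$f$.
\end{coro}

Indeed, let $e_k$ be the elementary symmetric functions and $x_i = |\lambda_i|$.
By Newton's inequalities, $e_{k+1}/e_k$ is non-decreasing in each non-negative
variable. First let $x_1$ tend to infinity, and then use $x_{i+1} \le x_i/R$:
\[ \frac{e_{k+1}}{e_k}(x_1,\ldots,x_m) \le \frac{e_k}{e_{k-1}}(x_2,\ldots,x_m,0)
\le \frac1R\, \frac{e_k}{e_{k-1}}(x_1,\ldots,x_m). \]

\section{Two examples}

It remains to prove Theorem \ref{theo:sharp}. In both examples $\tau$ does not
develop to a non-zero diagonal translation or to a rotation, so there are no
closed zig-zags and no walls.

Take the cylinder with $2j$ rows of $\ell$ squares, and $0<q \le 1$. Each row has
two tilings, whose fluxes differ by $1$, so there are at least $2j-1$ ridges.
There are only $(2j-1)\ell$ interior vertices. By Lemma \ref{lemma:ridge},
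$m=2j$ and each ridge has exactly $\ell$ vertices. By (\ref{eq:ridge}), the
least volumes $\nu_f = \nu(\mu_{f,0})$ have second differences equal to $\ell$.
Also $q^{n\nu_f} \le a_{f,n} \le 4^{nj\ell}q^{n\nu_f}$, since $A^n$ has $nj\ell$
black squares. At the central flux, (\ref{eq:limit}) gives
\[ \sum_{k=1}^{j} \log \frac{\lambda_k}{\lambda_{k+j}}
= \sum_{|i|<j} (j-|i|)\,\gamma_{j+i} \le j^2\ell \log Q + j\ell \log 16, \]
and item (a) follows.

\medskip

For item (b) we use the usual encoding of tilings by lattice paths. For
$(t,y) \in \ZZ^2$, the {\it brick} $(t,y)$ is the horizontal domino, white on
the left, whose lower side has midpoint $(t+y,t-y)$. Its black square touches
its own white square and those of the bricks reached by the {\it steps}
$(1,0)$, $(0,1)$ and $(1,1)$. We say that the last two steps {\it rise}.

Fix a large integer $K$. Let $D[t',t'']$ be the disk formed by the bricks with
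$t' \le t \le t''$ and $0 \le y \le 2K+1$. For $0<t_1<t_2<t_3$, take
$D_1 = D[0,t_1]$, two copies $D^-$ and $D^+$ of $D[t_1+1,t_2]$, and
$D_3 = D[t_2+1,t_3]$. The steps from one value of $t$ to the next correspond to
the consecutive edges of a zig-zag. Glue $D^-$ to $D_1$ along the steps which
start at $y \le 1$, and $D^+$ to $D_1$ along the others. Glue $D^-$ to $D_3$
along the steps which end at $y \le K$, and $D^+$ to $D_3$ along the others.
Finally, remove the white squares of $(0,0)$ and $(0,1)$ and the black squares
of $(t_3,2K)$ and $(t_3,2K+1)$.

The result is a quadriculated annulus $A$, immersed in the plane. A
non-contractible closed path meets both arcs along which $D^+$ is glued. The sum
of the plane coordinates is at most $2t_1+2$ on the first arc and at least
$2t_2+1$ on the second, so
\begin{equation}
\label{eq:girth}
\ell \ge 4(t_2-t_1)-2.
\end{equation}

In a tiling, the dominoes which are not bricks are the steps of two disjoint
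paths from $(0,0)$ and $(0,1)$ to $(t_3,2K)$ and $(t_3,2K+1)$. This is a
bijection. Up to normalization, the flux is the number of paths through $D^+$,
so $m=2$.

Let $q = e^\epsilon$. Give the steps $(1,0)$, $(0,1)$ and $(1,1)$ out of $(t,y)$
the weights $1$, $\epsilon^2q^{2t}$ and $\epsilon^2q^{2t+1}$. A flip or its
inverse replaces the steps $(0,1),(1,0)$ by $(1,1)$, or replaces $(1,1)$ by
$(1,0),(0,1)$. Both replacements move the path to the same side, so they change
the volume in the same direction, and both multiply the weight by $q$. Let $b_f$
be the total weight of the pairs with $f$ paths through $D^+$. Then
$b_0+b_1p+b_2p^2$ is $\Phi_A$ up to normalization, and
\[ \lambda_1/\lambda_2 < \lambda_1/\lambda_2+2+\lambda_2/\lambda_1
= b_1^2/(b_0b_2). \]

Let $\epsilon \to 0^+$ with $K$ fixed, choosing the $t_i$ so that
$\epsilon q^{2t_i}$ tends to $1$, $K+1$ and $2K+1$ for $i=1,2,3$. The weights of
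the rising steps tend to $0$ uniformly. For fixed $y$, their sums over $D_1$,
$D^\pm$ and $D_3$ tend to $u=1$, $K$ and $K$, respectively. The paths which cross
one of these disks from level $y$ to level $y+r$ thus have total weight tending
to $u^r/r!$. Paths which rise across a gluing arc are negligible.

Put $\pi_u(r) = e^{-u}u^r/r!$, with $\pi_u(r)=0$ for $r<0$, and
\[ \Delta_u(y,y';z,z') = \pi_u(z-y)\,\pi_u(z'-y')-\pi_u(z'-y)\,\pi_u(z-y'). \]
By the Lindstr\"om--Gessel--Viennot lemma (\cite{GV}), this determinant counts
disjoint pairs of paths across a disk in the limit, up to the factor $e^{2u}$.
Up to a common factor, $b_f$ therefore tends to a sum of non-negative terms,
\[ \bar b_f = \sum_{y<y',\ z<z'}
\Delta_1(0,1;y,y')\; M\; \Delta_K(z,z';2K,2K+1). \]
For $f=0$ the range is $y' \le 1$, $z' \le K$, and for $f=2$ it is $y>1$, $z>K$.
In both cases $M = \Delta_K(y,y';z,z')$. For $f=1$ the range is $y \le 1<y'$,
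$z \le K<z'$, and $M = \pi_K(z-y)\,\pi_K(z'-y')$.

From $\pi_u(r-1) = \pi_u(r)\,r/u$ we get
\begin{align*}
\Delta_u(y,y+1;z,z') &= \pi_u(z-y)\,\pi_u(z'-y)\,(z'-z)/u, \\
\Delta_u(z,z';w-1,w) &= \pi_u(w-z)\,\pi_u(w-z')\,(z'-z)/u.
\end{align*}
Below, $c_i$ denotes a positive absolute constant. By Stirling's formula,
$\pi_K(r) \le c_1K^{-1/2}$ for all $r$, and $\pi_K(r) \ge c_2K^{-1/2}$ for
$|r-K| \le 4\sqrt K$.

In $\bar b_0$ keep only $(y,y') = (0,1)$, and in $\bar b_2$ only
$(y,y') = (2,3)$. In both, keep only those $z,z'$ within $3\sqrt K$ of $K$ for
which $z'-z \ge \sqrt K$. At least $c_3K$ terms remain, and in each of them both
factors $\Delta_K$ are at least $c_2^2K^{-3/2}$. Hence
$\bar b_0, \bar b_2 \ge c_4K^{-2}$.

In $\bar b_1$ we have $M \le c_1^2/K$, and the factors $\Delta_1$ add up to at
most $1$. The factors $\Delta_K$ add up to at most $\sqrt{2K}/K$, because the
difference of two independent Poisson variables of mean $K$ has variance $2K$.
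Hence $\bar b_1 \le c_5K^{-3/2}$.

For small $\epsilon$, then, $\lambda_1/\lambda_2 \le c_6K$. On the other hand,
$q^{4(t_2-t_1)}$ tends to $(K+1)^2$, so $Q^\ell \ge K^2$ by (\ref{eq:girth}).
Given $c>1/2$, we take $K$ so large that $c_6K<K^{2c}$, and item (b) is proved.

\end{document}
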